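# A short proof of the Boege–Kahle bounds on the number of gaussoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boege and Kahle proved doubly exponential lower and upper bounds on the number $g_n$ of gaussoids on $n$ elements. We give a one-page proof of stronger bounds, directly from the axioms. The lower bound is a greedy count. The upper bound holds because every gaussoid is generated by at most $n2^{n-3}$ of its statements. The proof also determines the order of $\log g_n$, for which the earlier bounds left a gap of a factor $n$.

## 1. Introduction

We write unions by juxtaposition, so $jL=\{j\}\cup L$. A *statement* is a symbol $(ij|K)=(ji|K)$, where $i,j\in[n]$ are distinct and $K\subseteq[n]\setminus ij$. Let $\mathcal A_n$ be the set of all statements. A *gaussoid*, as defined by Lněnička and Matúš [7], is a subset of $\mathcal A_n$ that satisfies

$$
\begin{aligned}
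&\text{(G1)} & (ij|L)\wedge(ik|jL)&\ \Rightarrow\ (ik|L)\wedge(ij|kL),\\
&\text{(G2)} & (ij|kL)\wedge(ik|jL)&\ \Rightarrow\ (ij|L)\wedge(ik|L),\\
&\text{(G3)} & (ij|L)\wedge(ik|L)&\ \Rightarrow\ (ij|kL)\wedge(ik|jL),\\
&\text{(G4)} & (ij|L)\wedge(ij|kL)&\ \Rightarrow\ (ik|L)\vee(jk|L)
\end{aligned}
$$

for all distinct $i,j,k$ and all $L\subseteq[n]\setminus ijk$. Let $g_n$ be the number of gaussoids. Throughout, put

$$M=n2^{n-3},\qquad\text{so that}\qquad |\mathcal A_n|=\binom n2 2^{n-2}=(n-1)M .$$

### Previous work

The main theorem of Boege and Kahle [5, Theorem 3.12] states that, for $n\ge5$,

$$
2^{\frac13 n2^{n-6}}\ \le\ g_n\ \le\ \frac{2^{|\mathcal A_n|}}{2^{\frac49 n(n-1)2^{n-6}}}. \tag{1}
$$

This places $\log g_n$ between $\Omega(n2^n)$ and $O(n^22^n)$.

Their proof describes minors of gaussoids by faces of the $n$-cube. It introduces a four-parameter family of graphs on these faces and derives a degree formula from a gap function. Brooks' theorem then gives independent sets in two of the graphs. One set is used to assemble gaussoids from their 3-minors, and the other to perturb gaussoids into non-gaussoids.

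A short construction of Nelson [5, Remark 3.13] gives the weaker bound $\log g_n=\Omega(n^{-3/2}2^n)$. We know of no other proof of (1) and no earlier improvement of its orders of magnitude. The 2025 paper [4, Section 5] still quotes the bound $2^{\Omega(n2^n)}$, for the larger class of compositional graphoids.

### What is new

**Theorem 1.** *For every $n\ge5$,*

$$\bigl(2(n-1)\bigr)^{M/4}\ \le\ g_n\ \le\ \bigl(e(n-1)\bigr)^{M}.$$

*Consequently (1) holds for every $n\ge 5$, and $\log g_n=\Theta(n2^n\log n)$.*

The whole proof is in Section 2 and quotes no outside result. It needs no minors, classification of 3-gaussoids, general degree formula or colouring theorem.

Section 3 is a supplement and is not needed for Theorem 1. Using one published theorem on hypergraph matchings, it shows that our upper bound on $\log g_n$ has the correct leading constant.

### Sources of ideas

Satisfying the axioms vacuously is the idea of Nelson's construction, which follows a matroid construction of Piff and Welsh. Counting ordered greedy choices is standard. The subcube partition in Section 2.2 is the neighbourhood lattice decomposition of Amini, Aragam and Zhou [2], which we derive directly. Alon, Balogh and Potapov [1, Proposition 1.6] count subcube partitions by recording the edges at one corner of each part.

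Our main new step is to keep only the statements that cannot be deduced by (G3). Each of these is a corner edge in two of the partitions at once.

## 2. Proof of Theorem 1

### 2.1 The lower bound

Say that two statements *clash* if they are the two premises of an instance of an axiom. A set with no clashing pair is a gaussoid, since every axiom holds vacuously.

Put $m=M/4=n2^{n-5}$, and use only the statements $(ij|K)$ with $|K|$ even. There are $|\mathcal A_n|/2=(2n-2)m$ of them. By parity, they can clash only through (G2) or (G3). So $(ij|K)$ clashes with exactly two of them for each $k\notin ij$:

- $(ik|K)$ and $(jk|K)$, if $k\notin K$;
- $(ik|jL)$ and $(jk|iL)$, where $L=K\setminus k$, if $k\in K$.

Choose $m$ distinct, pairwise non-clashing statements one at a time. Each choice rules out fewer than $2n-2$ statements, itself included. After $t$ choices, at least $(2n-2)(m-t)$ statements therefore remain. This gives at least $(2n-2)^m\,m!$ sequences, and hence at least $(2n-2)^m$ gaussoids.

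### 2.2 The upper bound

Let $G$ be a gaussoid. Call a statement of $G$ *primitive* if it is not a conclusion of an instance of (G3) with both premises in $G$. The premises of (G3) have smaller conditioning sets than its conclusions. By induction on the size of the conditioning set, $G$ is the closure of its primitive statements under (G3). In particular, they determine $G$.

**Claim.** *$G$ has at most $M$ primitive statements.*

*Proof.* Fix $i$. Form a graph on the $2^{n-1}$ subsets of $[n]\setminus i$ by drawing each $(ij|K)\in G$ as an edge of *direction* $j$ between $K$ and $jK$.

The four statements in (G1)–(G3) are the sides of the 4-cycle $L,\ jL,\ jkL,\ kL$. These axioms say that if two adjacent sides are present, then all four are. So adjacent vertices have edges in the same directions, and all vertices of a component have the same set $D$ of directions. The component is therefore a full subcube $\{BJ: J\subseteq D\}$, where $B\cap D=\emptyset$.

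Let $(ij|K)$ be an edge of this component with $K\ne B$. Pick $k\in K\setminus B$ and put $L=K\setminus k$. Then $(ij|L)$ and $(ik|L)$ are also edges, so $(ij|K)$ is not primitive.

A component with $2^{|D|}$ vertices thus has at most $|D|\le\frac12 2^{|D|}$ primitive edges, since all of them meet $B$. Summing over components, at most $2^{n-2}$ primitive statements have the form $(ij|K)$ for our fixed $i$. Summing over $i$ counts each statement twice, so the total is at most $n2^{n-3}=M$. ∎

Hence $g_n$ is at most the number of subsets of $\mathcal A_n$ of size at most $M$. With $p=1/(n-1)$, this gives

$$
g_n\le\sum_{t\le M}\binom{(n-1)M}{t}\le p^{-M}(1+p)^{(n-1)M}\le\bigl(e(n-1)\bigr)^M .
$$

### 2.3 Deduction of (1)

In terms of $M$, the bounds (1) read

$$2^{M/24}\le g_n\le 2^{\frac{17}{18}(n-1)M}.$$

The lower bound is immediate from Section 2.1. For the upper bound it suffices that $e(n-1)\le2^{17(n-1)/18}$. At $n=5$ we have $4e<11<2^{7/2}<2^{34/9}$. Each increase of $n$ by one multiplies the left side by at most $5/4$ and the right side by more than $\sqrt2$. This completes the proof of Theorem 1. ∎

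## 3. Supplement: the leading constant

**Theorem 2.** *As $n\to\infty$, $\ \log g_n=(1+o(1))\,n2^{n-3}\log n$.*

We use the following result of Asratian and Kuzjurin [3], in the form stated in [1, Theorem 3.1].

> Fix $r$ and a small $\delta>0$. Consider $r$-uniform, $d$-regular hypergraphs on $v$ vertices, with $d,v\to\infty$, in which every pair of vertices lies in $o(d)$ hyperedges. Eventually, such a hypergraph has at least $d^{(1-2\delta)v/r}$ matchings.

Here a matching is a set of pairwise disjoint hyperedges. The construction below was suggested by the 4-edge-colouring of the 4-cube in which every square receives all four colours [6].

*Proof.* Theorem 1 gives the upper bound. For the lower bound, view $(ij|K)$ as the square of the $n$-cube with vertices $K,iK,jK,ijK$. Two squares that clash through (G1)–(G3) share a side. Two squares that clash through (G4) differ by flipping one binary coordinate that is constant on them. We first construct a regular family of squares with no clash of the second kind.

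Put $q=\lfloor n/16\rfloor$. The 2-cube is a 4-cycle, so by pairing up $16q$ binary coordinates we may identify the vertex set of the $n$-cube with

$$\mathbb Z_4^{8q}\times\{0,1\}^{n-16q}.$$

Let $s(x)$ be the sum modulo 4 of the coordinates of $x$ in this representation. Let $u_1,\dots,u_{8q}$ be the unit vectors of $\mathbb Z_4^{8q}$. For $1\le a\le4q<b\le8q$, let $[x;a,b]$ be the square with vertices

$$x,\quad x+u_a,\quad x+u_b,\quad x+u_a+u_b .$$

The square determines $x$, $a$ and $b$. Call it *admissible* if $s(x)\equiv a+b\pmod 4$.

Flipping a binary coordinate that is constant on $[x;a,b]$ gives a square $[x';a,b]$, where $x'$ differs from $x$ in exactly one position. The difference is $2$ if that position is $a$ or $b$, and $\pm1$ otherwise. Thus $s(x')\ne s(x)$, and no two admissible squares clash through (G4).

Now form a 4-uniform hypergraph. Its vertices are the $v=8q2^n$ cube edges $\{x,x+u_c\}$ with $1\le c\le8q$. Its hyperedges are the sets of sides of the admissible squares.

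For $a\le4q$, the edge $\{x,x+u_a\}$ is a side of $[x;a,b]$ and of $[x-u_b;a,b]$ for each of the $4q$ values of $b$. Exactly $q$ squares of each of these two types are admissible. The same count applies to the edges $\{x,x+u_b\}$ with $b>4q$. So the hypergraph is $2q$-regular. Also, two distinct cube edges lie in at most one common square.

Every matching is a set of squares with no clashing pair, and hence a gaussoid. Since $v/4=(1-o(1))M$ and $\delta$ is arbitrary, the quoted theorem gives

$$\log g_n\ge(1-o(1))\,M\log(2q)=(1-o(1))\,M\log n.\qquad∎$$

**Remark.** The upper bound never uses (G4), and the gaussoids built for the lower bounds have at most one square in each 3-face of the cube. Theorems 1 and 2 therefore also hold for compositional graphoids, which are the sets satisfying (G1)–(G3). They hold as well for each of the four "fast-growing" classes of gaussoids in [5, Section 4].

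## References

1. N. Alon, J. Balogh and V. N. Potapov, *Partitioning the hypercube into smaller hypercubes*, arXiv:2401.00299.
2. A. A. Amini, B. Aragam and Q. Zhou, *Learning general conditional independence structures via the neighbourhood lattice*, arXiv:2206.05829.
3. A. S. Asratian and N. N. Kuzjurin, *On the number of nearly perfect matchings in almost regular uniform hypergraphs*, Discrete Math. 207 (1999), 1–8.
4. T. Boege, *On the Intersection and Composition properties of conditional independence*, arXiv:2504.11978.
5. T. Boege and T. Kahle, *Construction methods for gaussoids*, Kybernetika 56 (2020), 1045–1062; arXiv:1902.11260. Numbering follows the arXiv version.
6. R. J. Faudree, A. Gyárfás, L. Lesniak and R. H. Schelp, *Rainbow coloring the cube*, J. Graph Theory 17 (1993), 607–612.
7. R. Lněnička and F. Matúš, *On Gaussian conditional independence structures*, Kybernetika 43 (2007), 327–342.
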